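# Countably Branching Trees up to Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\Gamma$ be a group of permutations of $\omega$. The countably branching well-founded trees in which the children of each node are listed only up to $\Gamma$ form a quotient inductive type $T_\Gamma$. With countable choice, $T_\Gamma$ is a quotient of the ordinary type $T$ of countably branching trees. Swan (2022) showed that this can fail in ZF when $\Gamma$ is the full symmetric group, and left open the case of the finitely supported permutations.

We settle Swan's problem in the negative, as an instance of a classification of all Borel groups $\Gamma$. The map $T \to T_\Gamma$ is surjective in every symmetric extension if and only if $\Gamma$ is compact. The trees in $T_\Gamma$ have countable rank in every symmetric extension if and only if the orbits of $\Gamma$ are finite. If there is an infinite orbit, all ranks below $\omega_2$ can occur.

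We also determine how large these types can be. By a theorem of Jech (1982), the hereditarily countable sets are contained in $V_{\omega_2}$. We show that this bound is optimal even up to bijection. It is consistent with ZF that neither the hereditarily countable sets nor the unordered trees inject into an $\alpha$-fold power set of an ordinal, for any $\alpha<\omega_2$.

# Chapter 1

# Introduction

This work concerns two questions about trees in the absence of choice. The first comes from type theory, and asks when a type of trees with symmetry can be obtained by forming ordinary trees and taking a quotient afterwards. The second comes from set theory, and asks how many such trees there can be when it cannot.

#### Outline

Sections 1.1 and 1.2 describe the two questions and our answers. Section 1.3 locates the results in the text.

## 1.1 Quotient Inductive Types

### 1.1.1 Unordered Trees

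The type $T$ of **countably branching trees** is generated by the constructors

$$\mathsf{leaf} : T \qquad\text{and}\qquad \mathsf{node} : T^\omega \to T \quad .$$

Given a group $\Gamma\leqslant\mathrm{Sym}(\omega)$, we may impose the equations

$$\mathsf{node}(f\circ\gamma)=\mathsf{node}(f) \qquad (\gamma\in\Gamma)$$

while the trees are being generated. We call the result the type $T_\Gamma$ of **$\Gamma$-trees**. When $\Gamma=\mathrm{Sym}(\omega)$, these are the **unordered trees**, a standard motivating example of a quotient inductive type (Altenkirch and Kaposi, 2016; Altenkirch et al., 2018).

There is a canonical homomorphism

$$q_\Gamma : T\to T_\Gamma \quad .$$

To prove by induction that it is surjective, one has to select a preimage for each of the countably many children of a node. This is an instance of countable choice.

Without choice, even the existence of infinitary quotient inductive types is in doubt. Blass (1983) gave an example whose existence ZF does not prove, assuming the consistency of large cardinals. Swan (2022) showed that ZF does construct every *image preserving* QW-type, a class which includes each $T_\Gamma$. He also showed that, if $\omega_1$ is singular, there are unordered trees of uncountable rank. These cannot lie in the image of $T$.

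### 1.1.2 Partial Symmetry

Swan's counterexample needs all permutations, since it relies on any two enumerations of a countable set yielding the same tree. He raised the question of what happens when only some permutations are allowed. In particular, write $\mathrm{Fin}$ for the group of finitely supported permutations, and call $T_{\mathrm{Fin}}$ the type of **weakly unordered trees**. Swan (2022, §7.2) asks whether ZF proves that $q_{\mathrm{Fin}}$ is surjective.

It does not. More generally, we show that every Borel group $\Gamma$ falls under one of three cases (Theorem 5.1.1):

| The group $\Gamma$ | The map $q_\Gamma$ | Ranks of $\Gamma$-trees |
|---|---|---|
| closed, with finite orbits | always has a section | always countable |
| not closed, with finite orbits | can fail to be surjective | always countable |
| with an infinite orbit | can fail to be surjective | can be all ordinals below $\omega_2$ |

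The first row consists of the compact groups. The group $\mathrm{Fin}$ belongs to the third, so weakly unordered trees can be just as tall as unordered ones. So can trees whose children are indexed by $\mathbb Z$ up to translation.

## 1.2 Size

Write $\mathrm{HC}$ for the class of **hereditarily countable sets**, the sets $x$ such that every member of the transitive closure of $\{x\}$ is countable. With choice, $\mathrm{HC}$ and all the types $T_\Gamma$ have the cardinality of the continuum. In ZF, Jech (1982) proved that $\mathrm{HC}\subseteq V_{\omega_2}$, and Swan's construction of $T_\Gamma$ likewise runs for $\omega_2$ stages.

Both authors show that all these stages can be occupied. However, that is a statement about rank. It leaves open the possibility that $\mathrm{HC}$ or $T_\Gamma$ is always in bijection with a set of small rank, so that a better coding would avoid the long iteration.

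We exclude this possibility. Define the **degree** of a set to be the least $\alpha$ such that the set injects into the $\alpha$-fold power set of an ordinal. We construct a model of ZF in which $\mathrm{HC}$ and $T_{\mathrm{Sym}(\omega)}$ have degree exactly $\omega_2$, the largest value that Jech's theorem allows. For groups with finite orbits, the largest possible value is $\omega_1$, and this too is attained (Theorem 7.2.1). By comparison, a quotient of $T$ has degree at most $2$.

## 1.3 Summary of Contributions

The principal results are:

- a normal form for $\Gamma$-trees in ZF, when $\Gamma$ is compact (Proposition 3.1.1);
- the **model of generic orbits**, which supplies counterexamples for all other Borel groups (Propositions 4.2.1 and 4.3.1);
- the resulting classification (Theorem 5.1.1);
- the negative solution of Swan's problem on weakly unordered trees (Corollary 5.2.1);
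- the **model of iterated pairs**, together with a filtration that controls its power sets (Lemma 6.2.2, Proposition 6.3.3);
- the optimal bounds on the degrees of $\mathrm{HC}$ and of types of trees (Theorem 7.2.1).

# Chapter 2

# Preliminaries

We work in ZF unless we say otherwise. Finite sets count as countable.

## 2.1 Permutation Groups

For $\Gamma\leqslant \mathrm{Sym}(\omega)$, we denote by $\mathrm{Res}(\Gamma)$ the set of restrictions of elements of $\Gamma$ to finite subsets of $\omega$. The **closure** $\overline\Gamma$ consists of the permutations all of whose finite restrictions lie in $\mathrm{Res}(\Gamma)$. It is a group with the same finite restrictions as $\Gamma$, and hence with the same orbits.

We say that $\Gamma$ is **closed** if $\Gamma=\overline\Gamma$, and **compact** if it is closed and its orbits on $\omega$ are finite. These terms have their usual meaning for the topology of pointwise convergence.

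When $f$ is a partial function on $\omega$, we write $f\Gamma=\{f\circ\gamma : \gamma\in\Gamma\}$.

We will use the following separation lemma.

**Proposition 2.1.1** (Neumann 1976)**.** *Let a group $\Gamma$ act transitively on an infinite set $O$. For all finite $A,B\subseteq O$, there is $\gamma\in\Gamma$ with $\gamma A\cap B=\varnothing$.*

Suppose that $\Gamma$ is a Borel subgroup of $\mathrm{Sym}(\omega)$ in a transitive model $V$ of ZFC, and fix a Borel code for it. For a transitive model $N\supseteq V$ of ZF, we denote by $\Gamma^N$ the interpretation of the code in $N$. By Mostowski's absoluteness theorem, $\Sigma^1_1$ and $\Pi^1_1$ statements are absolute between such models (see Jech, 2003, Chapter 25). It follows that

- $\Gamma^N$ is a group, and $\Gamma^{N'}\cap N=\Gamma^N$ whenever $N\subseteq N'$;
- $\mathrm{Res}(\Gamma^N)=\mathrm{Res}(\Gamma)$, so the orbits do not change;
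- $\Gamma^N$ is closed in $N$ if $\Gamma$ is closed in $V$.

## 2.2 Trees

**Definition 2.2.1.** *A **$\Gamma$-algebra** consists of*

- *a set $A$;*
- *an element $\mathsf{leaf}\in A$;*
- *a function $\mathsf{node}:A^\omega\to A$, such that $\mathsf{node}(f\circ\gamma)=\mathsf{node}(f)$ for all $f$ and all $\gamma\in\Gamma$.*

Both sides of each equation contain the same variables, so the equations are image preserving in Swan's sense. The following is thus a case of his existence theorem.

**Theorem 2.2.2** (Swan 2022, §5)**.** *For every $\Gamma\leqslant\mathrm{Sym}(\omega)$, there is an initial $\Gamma$-algebra $T_\Gamma$.*

We write $T$ for $T_\Gamma$ when $\Gamma$ is trivial, and $q_\Gamma:T\to T_\Gamma$ for the unique homomorphism.

The $\Gamma$-algebras are the algebras for the endofunctor $X\mapsto 1+X^\omega/\Gamma$. By Lambek's lemma, every element of $T_\Gamma$ is either $\mathsf{leaf}$ or of the form $\mathsf{node}(f)$, but not both, and

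$$\mathsf{node}(f)=\mathsf{node}(f') \iff f'\in f\Gamma \quad . \tag{2.1}$$

The values of $f$ are the **children** of $\mathsf{node}(f)$. Since $T_\Gamma$ has no proper subalgebra, the child relation is well-founded. We can therefore define the **rank** by

$$\mathrm{rk}(\mathsf{leaf})=0 \quad , \qquad \mathrm{rk}(\mathsf{node}(f))=\sup_k\,(\mathrm{rk}(f(k))+1) \quad .$$

For $\Gamma\leqslant\Gamma'$, the homomorphism $T_\Gamma\to T_{\Gamma'}$ preserves rank, by induction.

A tree $t\in T$ is determined by its set of positions, which is a subset of $\omega^{<\omega}$. Thus $T$ injects into $\mathcal P(\omega)$ and, in particular, can be linearly ordered.

**Proposition 2.2.3** (*cf.* Swan 2022, §6)**.** *Every tree in $T$ has countable rank.*

*Proof.* By induction on $t$, every ordinal $\xi\leqslant\mathrm{rk}(t)$ is the rank of a subtree of $t$. The subtrees are indexed by the positions of $t$, which form a countable set. □

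**Theorem 2.2.4** (Jech 1982)**.** *We have $\mathrm{HC}\subseteq V_{\omega_2}$.*

Every $\Gamma$-tree $t$ has an **extension** $\mathrm{ext}(t)\in\mathrm{HC}$, the set of extensions of its children. The set-theoretic rank of $\mathrm{ext}(t)$ is $\mathrm{rk}(t)$. Hence every $\Gamma$-tree has rank below $\omega_2$.

**Definition 2.2.5.** *A **ladder system** on an ordinal $\alpha$ assigns to each limit ordinal $\lambda\leqslant\alpha$ a countable cofinal subset $Y_\lambda\subseteq\lambda$.*

We do not require $Y_\lambda$ to have order type $\omega$, or to come with an enumeration.

**Lemma 2.2.6** (Jech 1982)**.** *If $\omega_1$ is singular, then every $\alpha<\omega_2$ carries a ladder system.*

*Proof.* We may assume $\alpha>0$. Fix a surjection $\pi:\omega_1\to\alpha$ and a sequence $(\kappa_n)_{n<\omega}$ cofinal in $\omega_1$. For limit $\lambda\leqslant\alpha$, the sets $A_n=\pi[\kappa_n]\cap\lambda$ are countable and have union $\lambda$. If some $A_n$ is cofinal in $\lambda$, let $Y_\lambda$ be the first such. Otherwise, let $Y_\lambda=\{\sup A_n : n<\omega\}$. □

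## 2.3 Symmetric Extensions

We recall the method of symmetric extensions (see Jech, 1973, Chapter 5, and, for ground models without choice, Karagila, 2019). We speak of transitive ground models and generic filters; relative consistency statements follow in the usual way.

Let $M$ be a model of ZF. A **symmetric system** in $M$ consists of a forcing poset $\mathbb P$, a group $G$ acting on $\mathbb P$ by automorphisms, and a filter of subgroups of $G$ that is closed under conjugation. The action extends to names. A name is **symmetric** if its stabilizer is in the filter, and $\mathrm{HS}$ denotes the class of hereditarily symmetric names.

We use two standard facts. First, for $g\in G$,

$$p\Vdash\phi(\dot x_1,\dots,\dot x_n) \iff gp\Vdash\phi(g\dot x_1,\dots,g\dot x_n) \quad . \tag{2.2}$$

Second, if $H$ is $\mathbb P$-generic over $M$, then the **symmetric extension** $N=\{\dot x^H:\dot x\in\mathrm{HS}\}$ is a transitive model of ZF with $M\subseteq N\subseteq M[H]$.

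# Chapter 3

# Compact Groups

We begin with the positive results. Both are theorems of ZF, and neither requires $\Gamma$ to be Borel.

## 3.1 Normal Forms

**Proposition 3.1.1.** *If $\Gamma$ is compact, then $q_\Gamma$ has a section.*

*Proof.* Fix a linear order on $T$. Given $f:\omega\to T$, define $f^\circ:\omega\to T$ recursively by

$$f^\circ(n)=\min\{h(n) : h\in f\Gamma,\ h{\restriction}n=f^\circ{\restriction}n\} \quad .$$

The displayed set is nonempty by induction. It is finite because the orbit of $n$ is finite. Clearly $f^\circ$ depends only on $f\Gamma$.

We claim that $f^\circ\in f\Gamma$. The sequences $\gamma{\restriction}n$, for $n<\omega$ and $\gamma\in\Gamma$ with $(f\circ\gamma){\restriction}n=f^\circ{\restriction}n$, form a subtree of $\omega^{<\omega}$ whose levels are finite and nonempty. König's lemma for subtrees of $\omega^{<\omega}$ needs no choice, so there is a branch $\sigma$. The function $\sigma$ is injective and maps each finite orbit into itself, so it is a permutation. Thus $\sigma\in\overline\Gamma=\Gamma$, and $f\circ\sigma=f^\circ$.

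The operation $f\mapsto\mathsf{node}(f^\circ)$ makes $T$ into a $\Gamma$-algebra, which we denote by $T^\circ$. By the claim,

$$q_\Gamma(\mathsf{node}(f^\circ))=\mathsf{node}(q_\Gamma\circ f\circ\sigma)=\mathsf{node}(q_\Gamma\circ f) \quad ,$$

so $q_\Gamma:T^\circ\to T_\Gamma$ is a homomorphism. Initiality gives a homomorphism $s:T_\Gamma\to T^\circ$, and also gives $q_\Gamma\circ s=\mathrm{id}$. □

**Corollary 3.1.2.** *If the orbits of $\Gamma$ are finite, then every $\Gamma$-tree has countable rank.*

*Proof.* The group $\overline\Gamma$ is compact. The homomorphisms $T_\Gamma\to T_{\overline\Gamma}\leftarrow T$ preserve rank, and the second is surjective. We conclude by Proposition 2.2.3. □

# Chapter 4

# The Model of Generic Orbits

For the negative results, we adjoin generic functions $g_0,g_1,\dots$ in such a way that the model contains the sequence of their $\Gamma$-orbits. A $\Gamma$-tree can use all of these orbits at once. An ordinary tree is coded by a real, and so can use only finitely many of the functions.

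#### Outline

Section 4.1 constructs the model. Section 4.2 applies it to groups with an infinite orbit, and Section 4.3 to groups that are not closed.

## 4.1 The Construction

Throughout this chapter, $V$ is a model of ZFC and $\Gamma\leqslant\mathrm{Sym}(\omega)$ is a group in $V$.

**Definition 4.1.1.** *A **$\Gamma$-homogeneous poset** is a set $\mathbb Q$ of finite partial functions from $\omega$ to the ordinals, ordered by reverse inclusion, such that*

- *$\varnothing\in\mathbb Q$;*
- *$p\circ\gamma\in\mathbb Q$ for all $p\in\mathbb Q$ and $\gamma\in\Gamma$;*
- *for all $p,r\in\mathbb Q$, there is $\gamma\in\Gamma$ such that $p\circ\gamma$ and $r$ are compatible.*

Given $\Gamma$-homogeneous posets $(\mathbb Q_n)_{n<\omega}$, let $\mathbb P$ be their finite support product. The group $G=\Gamma^\omega$ acts on $\mathbb P$ by

$$(\gamma p)_n=p_n\circ\gamma_n^{-1} \quad .$$

We take the filter generated by the normal subgroups

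$$G_m=\{\gamma\in G : \gamma_n=\mathrm{id}\text{ for all }n<m\} \quad .$$

We call the resulting symmetric extension $N\subseteq V[H]$ the **model of generic orbits**. We write $g_n=\bigcup_{p\in H}p_n$, and $H_m$ for the restriction of $H$ to the first $m$ coordinates.

**Lemma 4.1.2.** *The model of generic orbits has the following properties.*

1. *It contains the sequence $(g_n\Gamma)_{n<\omega}$.*
2. *Each of its sets of ordinals belongs to $V[H_m]$ for some $m$.*

*Proof.* 1. For $\sigma\in\Gamma$, let $\dot g_{n,\sigma}$ be the name for $g_n\circ\sigma$ in which the check name of $(k,\xi)$ is paired with the conditions $p$ such that $p_n(\sigma k)=\xi$. Then

$$\gamma\,\dot g_{n,\sigma}=\dot g_{n,\gamma_n\sigma} \quad .$$

So $\dot g_{n,\sigma}$ is fixed by $G_{n+1}$, and the canonical name for the sequence of the sets $\{\dot g_{n,\sigma}:\sigma\in\Gamma\}$ is fixed by $G$.

2. Let $z$ be a set of ordinals with a name $\dot z$ fixed by $G_m$, and suppose that $p\Vdash\check\xi\in\dot z$. We claim that $p{\restriction}m$ forces the same. Otherwise, some $r\leqslant p{\restriction}m$ forces $\check\xi\notin\dot z$. By homogeneity in the coordinates $n\geqslant m$, there is $\gamma\in G_m$ such that $\gamma p$ is compatible with $r$. But $\gamma p\Vdash\check\xi\in\dot z$ by (2.2), a contradiction. Thus $z$ can be computed from $H_m$. □

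## 4.2 Groups with an Infinite Orbit

The next model is a variant of that of Feferman and Levy (1963). It retains more information about the collapsing functions than theirs does.

**Proposition 4.2.1.** *Suppose that $\Gamma$ has an infinite orbit. Then, there is a symmetric extension $N$ of $V$ in which, for every group $\Gamma'$ with $\Gamma\leqslant\Gamma'\leqslant\mathrm{Sym}(\omega)$, every ordinal below $\omega_2$ is the rank of a $\Gamma'$-tree.*

*Proof.* Let $O$ be an infinite orbit. Write $\kappa_n=\aleph_n^V$ and $\kappa=\sup_n\kappa_n$. Let $\mathbb Q_n$ consist of all finite partial functions from $O$ to $\kappa_n$. By Proposition 2.1.1, an element of $\Gamma$ can make the domains of any two conditions disjoint, so $\mathbb Q_n$ is $\Gamma$-homogeneous. Let $N$ be the model of generic orbits.

Each $g_n:O\to\kappa_n$ is a surjection in $N$. On the other hand, $V[H_m]$ is an extension by a poset of size at most $\kappa_m$, so $\kappa_{m+1}$ is uncountable there. By Lemma 4.1.2(2), $\kappa$ is uncountable in $N$. Hence $\omega_1^N=\kappa$, and it is singular.

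We now work in $N$. Let $Y$ be a nonempty countable set of ordinals, with increasing enumeration $(y_\xi)_{\xi<\zeta}$. Since $\zeta<\kappa$, there is a least $n$ with $\zeta\leqslant\kappa_n$. For $h\in g_n\Gamma$, define a surjection $e_h:\omega\to Y$ by

$$e_h(k)=\begin{cases} y_{h(k)} & \text{if } k\in O \text{ and } h(k)<\zeta,\\ y_0 & \text{otherwise.}\end{cases}$$

As $O$ is invariant, $e_{h\circ\sigma}=e_h\circ\sigma$ for $\sigma\in\Gamma$. Thus

$$E(Y)=\{e_h : h\in g_n\Gamma\}$$

is a single $\Gamma$-orbit of surjections $\omega\to Y$. By Lemma 4.1.2(1), the assignment $Y\mapsto E(Y)$ is definable in $N$.

Given $\alpha<\omega_2$, take a ladder system on $\alpha$ by Lemma 2.2.6, and put $Y_{\beta+1}=\{\beta\}$ at successors. Define $t_\beta\in T_{\Gamma'}$ for $\beta\leqslant\alpha$ by $t_0=\mathsf{leaf}$ and, for $\beta>0$,

$$t_\beta=\mathsf{node}(k\mapsto t_{e(k)}) \quad , \qquad e\in E(Y_\beta) \quad .$$

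This does not depend on $e$, because $\Gamma\leqslant\Gamma'$. By induction, $\mathrm{rk}(t_\beta)=\sup\{\xi+1:\xi\in Y_\beta\}=\beta$. □

## 4.3 Groups That Are Not Closed

When the orbits are finite, Corollary 3.1.2 leaves no room for an argument by rank. We use a forcing version of Vitali's argument instead.

**Proposition 4.3.1.** *Suppose that $\Gamma$ is Borel and not closed. Then, there is a symmetric extension $N$ of $V$ in which $q_{\Gamma^N}$ is not surjective.*

*Proof.* Let every $\mathbb Q_n$ be $\mathbb Q=\mathrm{Res}(\Gamma)$. If $p\subseteq\gamma$ and $r\subseteq\gamma'$ with $\gamma,\gamma'\in\Gamma$, then both $p\circ\gamma^{-1}\gamma'$ and $r$ are restrictions of $\gamma'$. So $\mathbb Q$ is $\Gamma$-homogeneous. Let $N$ be the model of generic orbits. By genericity, each $g_n$ is a permutation of $\omega$.

In $N$, define $\Gamma^N$-trees $\underline 0=\mathsf{leaf}$ and $\underline{j+1}=\mathsf{node}(k\mapsto\underline j)$, so that $\mathrm{rk}(\underline j)=j$. The tree

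$$x_n=\mathsf{node}(k\mapsto\underline{g_n(k)})$$

depends only on $g_n\Gamma$. The sequence $(x_n)_{n<\omega}$ therefore belongs to $N$, and we may form $x=\mathsf{node}(n\mapsto x_n)$.

Suppose that $x=q_{\Gamma^N}(t)$ for some $t\in T$ in $N$. By (2.1), after reindexing the children of $t$ by a single permutation, we obtain a sequence $(t_n)_{n<\omega}\in N$ with $q_{\Gamma^N}(t_n)=x_n$. Let $z_n(k)$ be the rank of the $k$th child of $t_n$. Again by (2.1),

$$g_n^{-1}\circ z_n\in\Gamma^N \qquad\text{for all } n \quad .$$

The sequence $(z_n)_{n<\omega}$ is coded by a subset of $\omega$ in $N$, so it belongs to $W=V[H_m]$ for some $m$.

Write $g=g_m$ and $z=z_m$. Then $g$ is $\mathbb Q$-generic over $W$, and $g^{-1}\circ z\in\Gamma^{W[g]}$ by absoluteness. Let $p\subseteq g$ force, over $W$, that $\dot g^{-1}\circ\check z$ satisfies the Borel code of $\Gamma$.

In $V$, choose $\sigma\in\overline\Gamma\setminus\Gamma$, and choose $\gamma\in\Gamma$ agreeing with $\sigma$ on $\mathrm{dom}(p)$. Then $\tau=\gamma^{-1}\sigma$ lies in $\overline\Gamma\setminus\Gamma$ and fixes $\mathrm{dom}(p)$ pointwise. Since $\mathbb Q=\mathrm{Res}(\overline\Gamma)$, the map $r\mapsto r\circ\tau$ is an automorphism of $\mathbb Q$, and it fixes $p$. So $g\circ\tau$ is also generic over $W$, extends $p$, and generates the same extension.

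It follows that both $g^{-1}\circ z$ and $\tau^{-1}\circ g^{-1}\circ z$ belong to the group $\Gamma^{W[g]}$. Hence $\tau\in\Gamma^{W[g]}\cap V=\Gamma$, a contradiction. □

# Chapter 5

# The Classification

We now assemble the results of Chapters 3 and 4.

## 5.1 Main Theorem

In the following statement, $\Gamma$ is interpreted in each extension by its Borel code.

**Theorem 5.1.1.** *Let $V$ be a model of ZFC and $\Gamma$ a Borel subgroup of $\mathrm{Sym}(\omega)$ in $V$.*

1. *The map $q_\Gamma:T\to T_\Gamma$ is surjective in every symmetric extension of $V$ if and only if $\Gamma$ is compact. In that case, it has a section in every such extension.*
2. *All $\Gamma$-trees have countable rank in every symmetric extension of $V$ if and only if the orbits of $\Gamma$ are finite.*
3. *If $\Gamma$ has an infinite orbit, then there is a symmetric extension in which the ranks of $\Gamma$-trees are exactly the ordinals below $\omega_2$.*

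*Proof.* For (3), apply Proposition 4.2.1 with $\Gamma'=\Gamma^N$. There are no larger ranks, by Theorem 2.2.4.

For (2), the orbits are the same in every extension (Section 2.1). One direction is thus Corollary 3.1.2, and the other follows from (3).

For (1), if $\Gamma$ is compact, then it is compact in every extension, and Proposition 3.1.1 applies. If it is not compact, it either has an infinite orbit or is not closed. In the first case, (3) gives a tree of uncountable rank, which lies outside the image of $q_\Gamma$ by Proposition 2.2.3. The second case is Proposition 4.3.1. □

## 5.2 Corollary

**Corollary 5.2.1.** *If ZF is consistent, then it does not prove that the homomorphism from countably branching trees to weakly unordered trees is surjective. Indeed, it is consistent with ZF that there is a weakly unordered tree of every rank below $\omega_2$.*

*Proof.* The group $\mathrm{Fin}$ acts transitively on $\omega$, and is the same in all transitive models. Apply Propositions 4.2.1 and 2.2.3. □

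# Chapter 6

# The Model of Iterated Pairs

We turn to the question of size. To bound the degree of $\mathrm{HC}$ from below, we will construct pairs of hereditarily countable sets that no function into a given iterated power set can separate simultaneously.

The construction places a pair at each point of an ordinal, regarded as a topological space. At an isolated point, the pair consists of a generic bit and its opposite. At a limit point, it records the eventual behaviour of selections from the pairs below. Each application of the power set turns out to reach at most one further Cantor–Bendixson level of the space.

#### Outline

Section 6.1 fixes the topology. Section 6.2 defines the model and analyzes its power sets. Section 6.3 constructs the pairs.

## 6.1 Preliminaries on Ordinals

Throughout this chapter, $M$ is a model of ZF and $\theta$ is an uncountable initial ordinal of $M$. The definitions are made in $M$.

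We give $\theta$ the order topology. Its closed, bounded subsets are compact, provably in ZF. Hence a closed, bounded set $A$ that is disjoint from a closed set $B$ is contained in a bounded clopen set disjoint from $B$. Also, every bounded clopen set is a finite union of intervals.

For $0<\delta<\theta$, we use the Cantor normal form to write

$$\delta=\delta^-+\omega^{\ell(\delta)} \quad ,$$

where $\omega^{\ell(\delta)}$ is the last summand. We call $\ell(\delta)$ the **level** of $\delta$, and set $\ell(0)=0$. We write

$$K_\beta=\{\delta<\theta:\ell(\delta)<\beta\} \quad .$$

The points strictly between $\delta^-$ and $\delta$ have smaller level than $\delta$, so each $K_\beta$ is open. The set $K_1$ consists of the isolated points. For each $\beta<\theta$, the points of level $\beta$ are unbounded in $\theta$.

**Definition 6.1.1.** *A bounded set $S\subseteq\theta$ is **admissible** if, for every $\beta$,*

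$$\mathrm{cl}(S\cap K_\beta)\subseteq K_{\beta+1} \quad .$$

**Lemma 6.1.2.** *Finite sets are admissible. Subsets, finite unions, and closures of admissible sets are admissible.*

*Proof.* Only closures need comment. Since $K_\beta$ is open, we have $\mathrm{cl}(S)\cap K_\beta\subseteq\mathrm{cl}(S\cap K_\beta)$. □

## 6.2 Supports

Let $\mathbb P$ be the poset of finite partial functions $K_1\to\mathbb Z/2$. Let $G$ be the abelian group of locally constant functions $\theta\to\mathbb Z/2$ that vanish outside a bounded set. It acts on $\mathbb P$ by

$$(gp)(\delta)=p(\delta)+g(\delta) \quad .$$

We take the filter generated by the subgroups

$$G_S=\{g\in G: g\text{ vanishes on }S\}$$

for admissible $S$. We call the resulting symmetric extension $N\subseteq M[H]$ the **model of iterated pairs**.

An admissible set $S$ is a **support** of a name if $G_S$ fixes that name. Since $G_S=G_{\mathrm{cl}(S)}$, every symmetric name has a closed support.

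**Lemma 6.2.1.** *The models $M$ and $N$ have the same initial ordinals.*

*Proof.* The poset $\mathbb P$ is constructible. So any set of ordinals in $M[H]$ has a name coded by a set of ordinals $A\in M$, and belongs to $L[A][H]$. The model $L[A]$ satisfies ZFC, and $\mathbb P$ has the countable chain condition there. Thus no initial ordinal of $M$ is collapsed in $L[A][H]$, and hence none is collapsed in $M[H]$. □

We denote by $\mathrm{HS}_\beta$ the class of names that hereditarily have supports contained in $K_\beta$, and by $N_\beta\subseteq N$ the class of their values. These classes increase with $\beta$, and $N_0$ contains $M$. As $G$ is abelian, its action preserves supports, and so preserves $\mathrm{HS}_\beta$.

**Lemma 6.2.2.** *If $X\in N$ and $X\subseteq N_\beta$, then $X\in N_{\beta+1}$.*

*Proof.* Let $\dot X\in\mathrm{HS}$ be a name for $X$, with closed support $S$. Take $\rho$ so large that every element of $X$ has a name in $\mathrm{HS}_\beta$ of name rank below $\rho$. Then

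$$\dot Y=\{(\dot x,p) : \dot x\in\mathrm{HS}_\beta\text{ has name rank below }\rho,\ p\Vdash\dot x\in\dot X\}$$

is another name for $X$. It suffices to show that $S\cap K_{\beta+1}$ is a support of $\dot Y$.

Let $g\in G$ vanish on $S\cap K_{\beta+1}$, and let $(\dot x,p)\in\dot Y$. Choose a support $E\subseteq K_\beta$ of $\dot x$, and set

$$D=\mathrm{cl}(E)\cup\mathrm{dom}(p) \quad .$$

This set is closed and bounded. Since $E$ is admissible and $\mathrm{dom}(p)\subseteq K_1$, we have $D\subseteq K_{\beta+1}$. Consequently, the closed set $\{\delta\in D:g(\delta)=1\}$ is disjoint from $S$. Let $U$ be a bounded clopen set that contains it and is disjoint from $S$. Let $h\in G$ agree with $g$ on $U$ and vanish elsewhere.

Then $h$ vanishes on $S$, and agrees with $g$ on $D$. It follows that

$$h\dot X=\dot X \quad , \qquad h\dot x=g\dot x \quad , \qquad hp=gp \quad .$$

Applying (2.2) to $h$, we obtain $gp\Vdash g\dot x\in\dot X$, so that $(g\dot x,gp)\in\dot Y$. Thus $g\dot Y\subseteq\dot Y$. Since $g$ is an involution, $g\dot Y=\dot Y$. □

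**Remark 6.2.3.** *Passing from a $G$-set to its elements with a support in $K_\beta$ is an idempotent, finite limit preserving comonad, and $N_\beta$ is built hereditarily from its coalgebras. In these terms, Lemma 6.2.2 says that subsets of coalgebras for one comonad in the tower are accounted for by the next.*

For an ordinal $\eta$, define $\mathcal P^0(\eta)=\eta$ and $\mathcal P^{\alpha+1}(\eta)=\mathcal P(\mathcal P^\alpha(\eta))$, taking unions at limits.

**Corollary 6.2.4.** *For all ordinals $\alpha$ and $\eta$, the set $\mathcal P^\alpha(\eta)$ of $N$ is contained in $N_\alpha$.*

*Proof.* By induction on $\alpha$, using Lemma 6.2.2 at successors. □

## 6.3 Pairs

Fix $\alpha<\theta$, and suppose that $M$ contains a ladder system $(Y_\lambda)$ on $\alpha$. For $\delta\in K_{\alpha+2}$ of positive level, define

$$C_\delta=\begin{cases}\{\delta^-+\omega^\nu\cdot(n+1) : n<\omega\} & \text{if }\ell(\delta)=\nu+1,\\ \{\delta^-+\omega^\nu:\nu\in Y_{\ell(\delta)}\} & \text{if }\ell(\delta)\text{ is a limit.}\end{cases}$$

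This is a countable cofinal subset of $\delta$, and its members have smaller level than $\delta$. We write $(\delta_j)_{j<o(\delta)}$ for its increasing enumeration, so that $o(\delta)$ is a countable ordinal.

**Lemma 6.3.1.** *Each $C_\delta$ is admissible.*

*Proof.* Suppose that $\ell(\delta)=\nu+1$. If $\beta\leqslant\nu$, then $C_\delta\cap K_\beta$ is empty. If $\beta>\nu$, then its only limit point is $\delta$, which has level $\nu+1\leqslant\beta$.

Suppose that $\ell(\delta)$ is a limit. A limit point of $C_\delta\cap K_\beta$ has the form $\delta^-+\omega^\mu$, where $\mu$ is the supremum of a subset of $Y_{\ell(\delta)}\cap\beta$. Its level is $\mu\leqslant\beta$. □

We define names $\dot s_\delta^{\,i}$, for $\delta\in K_{\alpha+2}$ and $i\in\mathbb Z/2$, by recursion on the level.

- If $\delta$ is isolated, then $\dot s^{\,i}_\delta=\{(\check\varnothing,p)\}$, where $p$ is the condition with domain $\{\delta\}$ and value $1+i$. This names the generic bit at $\delta$, plus $i$.
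- Otherwise, for $\varepsilon\in G$, let $\dot e^{\,\varepsilon}_\delta$ be the canonical name for the sequence

  $$\bigl(\dot s_{\delta_j}^{\,\varepsilon(\delta_j)}\bigr)_{j<o(\delta)} \quad .$$

  Then $\dot s^{\,i}_\delta$ is the canonical name for the set of the $\dot e^{\,\varepsilon}_\delta$ with $\varepsilon(\delta)=i$.

We omit the dots to denote the values of these names. By induction on the level, for all $g\in G$,

$$g\,\dot e_\delta^{\,\varepsilon}=\dot e_\delta^{\,\varepsilon+g} \qquad\text{and}\qquad g\,\dot s_\delta^{\,i}=\dot s_\delta^{\,i+g(\delta)} \quad . \tag{6.1}$$

So $C_\delta$ is a support of $\dot e^{\,\varepsilon}_\delta$, the set $\{\delta\}$ is a support of $\dot s^{\,i}_\delta$, and all these names are hereditarily symmetric. Moreover, the family of pairs

$$P_\delta=\{s_\delta^0,s_\delta^1\} \qquad (\delta\in K_{\alpha+2})$$

has a name fixed by $G$, and thus belongs to $N$.

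**Lemma 6.3.2.** *The sets $s_\delta^0$ and $s_\delta^1$ are distinct, and are hereditarily countable in $N$.*

*Proof.* We use induction on the level. At an isolated point, $P_\delta=\{0,1\}$.

Let $\delta$ have positive level. If $e_\delta^\varepsilon=e_\delta^{\varepsilon'}$, then $\varepsilon$ and $\varepsilon'$ agree on $C_\delta$ by the inductive hypothesis. They then agree at $\delta$, by continuity. So the nonempty sets $s_\delta^0$ and $s_\delta^1$ are disjoint.

Each $e_\delta^\varepsilon$ is a function from a countable ordinal to $\mathrm{HC}$, and is therefore hereditarily countable. It remains to show that $s_\delta^i$ is countable in $N$.

The name $\dot e_\delta^{\,\varepsilon}$ depends only on the function $j\mapsto\varepsilon(\delta_j)$. This function is constant on the pieces of a partition of $o(\delta)$ into finitely many intervals. There are only countably many such functions in $M$. Hence $M$ contains an enumeration, by $\omega$, of the names $\dot e_\delta^{\,\varepsilon}$ with $\varepsilon(\delta)=i$. The corresponding name for an enumeration of $s_\delta^i$ has support $C_\delta$. □

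**Proposition 6.3.3.** *Let $f\in N$ be a function that assigns an element $f(\delta,s)\in\mathcal P^\alpha(\eta)$ to each $\delta<\theta$ of level $\alpha+1$ and each $s\in P_\delta$. Then, $f(\delta,s_\delta^0)=f(\delta,s_\delta^1)$ for some $\delta$.*

*Proof.* Let $\dot f\in\mathrm{HS}$ be a name for $f$, with closed support $S$. Since $S$ is bounded, there is $\delta\notin S$ of level $\alpha+1$.

By Corollary 6.2.4, $f(\delta,s^0_\delta)$ has a name $\dot x$ with a support $E\subseteq K_\alpha$. Take $p\in H$ forcing that $\dot f$ is a function and that

$$\dot f(\check\delta,\dot s_\delta^{\,0})=\dot x \quad .$$

Both $\mathrm{cl}(E)$ and $\mathrm{dom}(p)$ are contained in $K_{\alpha+1}$. So $\delta$ lies outside the closed set $S\cup\mathrm{cl}(E)\cup\mathrm{dom}(p)$, and some $g\in G$ vanishes on this set and has $g(\delta)=1$.

This $g$ fixes $\dot f$, $\dot x$, and $p$. By (2.2) and (6.1), $p$ also forces $\dot f(\check\delta,\dot s_\delta^{\,1})=\dot x$. □

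# Chapter 7

# Application: The Size of the Hereditarily Countable Sets

We now use the pairs of Chapter 6 to compute the largest possible degrees of $\mathrm{HC}$ and of types of trees.

**Outline** Section 7.1 records the upper bounds, which hold in ZF. Section 7.2 shows that they are attained.

## 7.1 Upper Bounds

**Definition 7.1.1.** *The **degree** $\deg(X)$ of a set $X$ is the least $\alpha$ such that $X$ injects into $\mathcal P^\alpha(\eta)$ for some ordinal $\eta$.*

This is the measure that underlies the generalized Kinna–Wagner principles (Monro, 1973). Since $V_\alpha=\mathcal P^\alpha(0)$, Theorem 2.2.4 gives $\deg(\mathrm{HC})\leqslant\omega_2$.

**Proposition 7.1.2.** *For every $\Gamma\leqslant\mathrm{Sym}(\omega)$, we have $\deg(T_\Gamma)\leqslant\omega_2$. If the orbits of $\Gamma$ are finite, then $\deg(T_\Gamma)\leqslant\omega_1$.*

*Proof.* Define $c(\mathsf{leaf})=\varnothing$ and $c(\mathsf{node}(f))=(c\circ f)\Gamma$. By (2.1) and induction, $c$ is well defined and injective. Also by induction, $c(t)$ has set-theoretic rank at most

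$$\omega\cdot(1+\mathrm{rk}(t))+1 \quad .$$

Hence $c$ takes values in $V_{\omega_2}$ by Theorem 2.2.4. If the orbits are finite, it takes values in $V_{\omega_1}$ by Corollary 3.1.2. □

**Lemma 7.1.3.** *The set $\mathrm{HC}$ injects into $T_{\mathrm{Sym}(\omega)}$.*

*Proof.* A nonempty countable set $x$ admits a surjection $e:\omega\to x$ with infinite fibers. Any two such surjections differ by a permutation, obtained by matching corresponding fibers in increasing order. We may thus define

$$\iota(\varnothing)=\mathsf{leaf} \quad , \qquad \iota(x)=\mathsf{node}(\iota\circ e)$$

by recursion, independently of $e$. By induction, $\mathrm{ext}(\iota(x))=x$. □

## 7.2 Lower Bounds

We denote by $\Delta\leqslant\mathrm{Fin}$ the group generated by the transpositions $(2n\ \ 2n{+}1)$. Its orbits are finite.

**Theorem 7.2.1.** *Each of the following is consistent with ZF, if ZF is consistent.*

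1. $\deg(\mathrm{HC})=\deg(T_{\mathrm{Sym}(\omega)})=\omega_2$.
2. *$\deg(T_\Gamma)\geqslant\omega_1$ whenever $\Delta\leqslant\Gamma\leqslant\mathrm{Fin}$, and $\deg(T_\Delta)=\omega_1$.*

*Proof.* 1. Let $M$ be a model of ZF in which $\omega_1$ is singular, such as the one in the proof of Proposition 4.2.1. Let $N$ be the model of iterated pairs over $M$, with $\theta=\omega_2^M$. By Lemma 6.2.1, $\theta=\omega_2^N$.

Suppose that $N$ contains an injection $u:\mathrm{HC}\to\mathcal P^\alpha(\eta)$, with $\alpha<\theta$. By Lemma 2.2.6, $M$ contains a ladder system on $\alpha$, so the pairs of Section 6.3 are available. By Lemma 6.3.2, the function $f(\delta,s)=u(s)$ is defined on these pairs and separates each of them. This contradicts Proposition 6.3.3.

Thus $\deg(\mathrm{HC})\geqslant\omega_2$ in $N$. The equalities follow from Section 7.1.

2. Let $M$ be a model of ZFC, and let $N$ be the model of iterated pairs with $\theta=\omega_1^M=\omega_1^N$. Given $\alpha<\theta$, choose in $M$ a ladder system on $\alpha$ in which every $Y_\lambda$ has order type $\omega$. Then every $o(\delta)$ is $\omega$, and $\delta_n$ converges to $\delta$. Since the functions $\varepsilon\in G$ are constant near $\delta$, it follows that

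- two members of the same set $s_\delta^i$ differ in only finitely many places;
- a member of $s_\delta^0$ and a member of $s_\delta^1$ differ in all but finitely many places.

Work in $N$, and let $\Delta\leqslant\Gamma\leqslant\mathrm{Fin}$. We define injections $F_\delta:P_\delta\to T_\Gamma$, for $\delta\in K_{\alpha+2}$, by recursion on the level.

At an isolated point, $P_\delta=\{0,1\}$, and we send these to $\mathsf{leaf}$ and $\mathsf{node}(k\mapsto\mathsf{leaf})$. Otherwise, for $e\in s\in P_\delta$, write $\bar e(n)$ for the member of $P_{\delta_n}$ other than $e(n)$, and put

$$w_e(2n)=F_{\delta_n}(e(n)) \quad , \qquad w_e(2n+1)=F_{\delta_n}(\bar e(n)) \quad .$$

We set

$$F_\delta(s)=\mathsf{node}(w_e) \quad , \qquad e\in s \quad .$$

Replacing $e$ by another member of $s$ changes $w_e$ by an element of $\Delta$, so $F_\delta$ is well defined. If $e$ and $e'$ belong to different members of $P_\delta$, then $w_e$ and $w_{e'}$ differ in infinitely many places, since each $F_{\delta_n}$ is injective. No finitely supported permutation carries one to the other. So $F_\delta$ is injective, by (2.1).

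If $u:T_\Gamma\to\mathcal P^\alpha(\eta)$ were an injection, then $f(\delta,s)=u(F_\delta(s))$ would contradict Proposition 6.3.3. Hence $\deg(T_\Gamma)\geqslant\omega_1$. For $\Gamma=\Delta$, equality follows from Proposition 7.1.2. □

A surjective image of a set of degree $\alpha$ has degree at most $\alpha+1$, by taking fibers. Theorem 7.2.1(2) therefore gives a second negative answer to Swan's problem, in a model where $\omega_1$ is regular. There, the weakly unordered trees are not an image of $T$, or of any other set of countable rank.

### Comparison to Other Work

The upper bound $\omega_2$ and the use of ladder systems are due to Jech (1982). Holmes (2014) extended Jech's existence theorem to hereditarily small sets in general, and Swan (2022) to image preserving QW-types. The recursion at the end of Proposition 4.2.1 is the one in Swan's §6. The new ingredient is a model with a canonical $\Gamma$-orbit of enumerations for each countable set of ordinals, which makes that recursion possible for small groups.

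Symmetric systems that flip Cohen bits go back to Feferman (1965), and our pairs of level one are the familiar pairs of complementary reals modulo finite difference. Sets of large degree were constructed by Monro (1973), Karagila (2018), and Shani (2021). Chapter 6 differs in requiring every set used in the construction to be hereditarily countable in the model. The admissible supports accommodate the necessary enumerations.

Two questions remain outside these results. We have not determined the largest possible degree of $T_\Gamma$ for every noncompact $\Gamma$; for $\mathrm{Fin}$, our bounds are $\omega_1$ and $\omega_2$. Also, all our models are classical, so they do not bear on Swan's separate question of whether image preserving QW-types exist in IZF.
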